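\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\G}{\ensuremath{\mathrm{G}_2}}
\newcommand{\ph}{\varphi}
\newcommand{\ps}{\psi}
\newcommand{\st}{{\ast}}
\newcommand{\vol}{\mathsf{vol}}
\newcommand{\hk}{\mathbin{\lrcorner}}
\newcommand{\del}{\partial}
\newcommand{\dm}{{\diamond}}
\newcommand{\vv}{\mathsf{v}}
\newcommand{\Lie}{\mathcal{L}}

\numberwithin{equation}{section}

\begin{document}

\title{Flows of \G-Structures via a Commutator Identity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Karigiannis's formula for the evolution of the
full torsion tensor under an arbitrary flow of \G-structures. It is one
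case of an identity for the commutator of two derivations that annihilate
the metric. The usual contraction identities of \G-geometry are replaced
by a single equality of $3$-forms, which is checked on one pair of basis
vectors.

The same commutator identity gives the \G-Bianchi identity, and its
equivalence with the diffeomorphism invariance of the torsion.
\end{abstract}

\tableofcontents

\section{Introduction} \label{introsec}

\subsection{Overview} \label{overviewsec}

This paper gives a short proof of the two main results of
Karigiannis~\cite{K1}. The first \cite[Theorem 3.8]{K1} is the evolution
equation for the full torsion tensor $T$ of a \G-structure $\ph$ under a
general flow. The second \cite[Theorem 4.2]{K1} says that the
diffeomorphism invariance of $T$ is equivalent to a Bianchi-type identity.
They appear below, with no additional hypotheses, as
Theorems~\ref{evolutionthm} and~\ref{bianchithm}.

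The idea is as follows. Let $g$ be the metric of $\ph$ and let
$\ps=\st\ph$. If a derivation $D$ annihilates $g$, then $D\ph=u\hk\ps$ for
some vector field $u$, and the Hodge star of this equation is
$D\ps=-u\wedge\ph$. If $D'$ is another such derivation, with
$D'\ph=w\hk\ps$, then the undifferentiated terms in $[D,D']\ph$ are
\begin{equation*}
u\wedge(w\hk\ph)-w\wedge(u\hk\ph).
\end{equation*}
This is the effect on $\ph$ of an infinitesimal rotation in the plane of
$u$ and $w$. In every case that we need, $[D,D']$ is an infinitesimal
rotation too. So it is enough to know how $\mathfrak{so}(7)$ acts on
$\ph$. All terms are then visibly of the form $(\,\cdot\,)\hk\ps$, and we
cancel $\ps$ without having to contract or project.

The proof in~\cite{K1} writes $T$ as a contraction of $\nabla\ph$, $\ps$
and $g^{-1}$, varies each factor, and simplifies using contraction
identities for $\ph\otimes\ph$, $\ph\otimes\ps$ and $\ps\otimes\ps$. The
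streamlined treatment of Dwivedi--Gianniotis--Karigiannis~\cite{DGK} also
starts from these three families of identities.
Fadel--Loubeau--Moreno--S\'a Earp~\cite{FLMS} avoid them by working with a
general structure group $H\subset\mathrm{SO}(n)$. Their result concerns
the torsion as a $1$-form with values in $\mathfrak m=\mathfrak h^\perp$,
and gives the $\mathfrak m$-component of its time derivative in terms of a
projected bracket. To obtain the formula for $T$ from it, one must still
compute the projection and the bracket for \G, and differentiate the
identification $\mathfrak m\cong TM$ in space and in time. None of these
steps occurs here, and we use neither spinors nor the irreducibility of
any representation.

Section~\ref{g2sec} proves the commutator identity,
Proposition~\ref{commprop}. We apply it to flows in
Section~\ref{flowsec}, and to the Bianchi-type identity in
Section~\ref{bianchisec}. Apart from textbook Riemannian geometry, we
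assume only the two classical facts about the model $3$-form that are
stated in Section~\ref{reviewsec}.

\subsection{Notation and Conventions} \label{notationsec}

Our signs agree with those of~\cite{K1}. All statements are local, so we
work in a fixed coordinate chart of a $7$-manifold $M$. Tensor fields may
depend smoothly on a parameter $t$. Repeated indices are summed. We use
$g$ to raise and lower indices and to identify vector fields with
$1$-forms, and $\del_t$ of such a field refers to the $1$-form. For any
$3$-form $\alpha$ and vector $u$ in dimension $7$,
\begin{equation} \label{stareq}
\st(u\hk\st\alpha)=-u\wedge\alpha.
\end{equation}

A \emph{derivation} is a local $\mathbb R$-linear operator on tensor
fields that preserves type, satisfies the Leibniz rule for $\otimes$, and
commutes with contractions. It then satisfies the Leibniz rule for
$\wedge$ and $\hk$, and it is determined by its action on functions and
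$1$-forms. The commutator of two derivations is a derivation. Examples are
$\del_t$, the Lie derivative $\Lie_Y$, and the Levi-Civita derivative
$\nabla_p$ along $\del/\del x^p$.

A $2$-tensor $A$ defines a derivation $A\dm$, which is zero on functions
and acts on $1$-forms by $(A\diamond\alpha)_a=A_a{}^b\alpha_b$. From the
definition,
\begin{equation} \label{diamondeq}
(A\diamond g)_{ab}=A_{ab}+A_{ba},\qquad
[\nabla_p,A\dm]=(\nabla_pA)\dm,
\end{equation}
and $(u\otimes w)\diamond\alpha=u\wedge(w\hk\alpha)$ for every form
$\alpha$. The sign of the curvature tensor is fixed by the Ricci identity
\begin{equation} \label{riccieq}
[\nabla_i,\nabla_j]=-\mathsf R_{ij}\dm,\qquad\text{where }
(\mathsf R_{ij})_{ab}=R_{ijab}.
\end{equation}
As usual, $\nabla_iS_{ab}$ denotes a component of the tensor $\nabla S$.

\subsection{Acknowledgements} \label{acksec}

Both theorems are due to Karigiannis, and several ingredients of the proof
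are borrowed. The systematic use of $\diamond$
follows~\cite{DGK,FLMS}. That the Bianchi-type identity can be obtained by
applying the Ricci identity to $\ph$ is noted in \cite[Remark 4.3]{K1};
see also \cite[Theorem 4.52]{K2}. The closest precedent for treating the
two theorems as one is Fadel--Loubeau \cite[Section 5.2]{FL}. For flows of
$H$-structures with a \emph{fixed} metric, they derive the evolution of
the torsion from a Bianchi-type identity on the product of $M$ with the
time axis. To let the metric vary we use Uhlenbeck's trick~\cite{Ha}.
Further sources are given in Remarks~\ref{algebrarmk}
and~\ref{uhlenbeckrmk}. The contribution of this paper is the reduction of
both theorems to Lemma~\ref{rotationlemma} by way of
Proposition~\ref{commprop}.

\section{Manifolds with \G-structure} \label{g2sec}

\subsection{Review of \G-structures} \label{reviewsec}

A $3$-form $\ph$ on $M$ is a \emph{\G-structure} if at each point there is
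an \emph{adapted} coframe $e^1,\dots,e^7$, that is, one in which
\begin{equation} \label{pheq}
\begin{split}
\ph&=\sum_{i\in\mathbb Z/7}e^i\wedge e^{i+1}\wedge e^{i+3}\\
&=e^{124}+e^{235}+e^{346}+e^{457}+e^{561}+e^{672}+e^{713}.
\end{split}
\end{equation}
Here $e^{ijk}=e^i\wedge e^j\wedge e^k$. We recall two classical facts
about this form on $\mathbb R^7$: \emph{its stabilizer in
$\mathrm{GL}(7,\mathbb R)$ is contained in $\mathrm{SO}(7)$, and its
$\mathrm{GL}(7,\mathbb R)$-orbit is open.} See \cite[Section 2]{Br}, where
the coframe is ours listed in the order $1,2,4,3,7,5,6$.

By the first fact, $g=\sum e^i\otimes e^i$ and $\vol=e^{1234567}$ do not
depend on the adapted coframe. We have
$(e_1\hk\ph)^2\wedge\ph=6\,e^{1245637}=-6\,\vol$, so this is the
orientation used in~\cite{K1}. The dual $4$-form is
\begin{equation} \label{pseq}
\ps=\st\ph=-\left(e^{3567}+e^{4671}+e^{5712}+e^{6123}+e^{7234}
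+e^{1345}+e^{2456}\right),
\end{equation}
and the cross product is $(u\times w)_q=u^aw^b\ph_{abq}$. The map from
$\mathrm{GL}(7,\mathbb R)$ onto the orbit is a submersion, so it has local
sections. Hence adapted coframes can be chosen locally to depend smoothly
on the point and on $t$.

\subsection{The action of $2$-tensors on $\ph$} \label{actionsec}

For a skew-symmetric $2$-tensor $A$, put
$\vv(A)_q=\frac12A^{ab}\ph_{abq}$. The next lemma is the only computation
with the explicit forms~\eqref{pheq} and~\eqref{pseq} that the proofs
require.

\begin{lemma} \label{rotationlemma}
For all vectors $u$ and $w$,
\begin{equation} \label{rotationeq}
u\wedge(w\hk\ph)-w\wedge(u\hk\ph)=-(u\times w)\hk\ps.
\end{equation}
Equivalently, $A\diamond\ph=-\vv(A)\hk\ps$ for every skew-symmetric $A$.
\end{lemma}

\begin{proof}
The first statement is the case $A=u\otimes w-w\otimes u$ of the second,
and these tensors span the skew-symmetric ones. By bilinearity and
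skew-symmetry, it suffices to check~\eqref{rotationeq} on unordered pairs
of distinct vectors of an adapted frame.

The permutations $i\mapsto i+1$ and $i\mapsto2i$ of $\mathbb Z/7$
preserve~\eqref{pheq}, and hence also $g$, $\ps$ and $\times$. Every
unordered pair has the form $\{i,i+d\}$ with $d\in\{1,2,4\}$, so the group
they generate is transitive on such pairs. We may therefore take $u=e_1$
and $w=e_2$. Then
\begin{equation*}
e_1\hk\ph=e^{24}+e^{37}+e^{56},\qquad
e_2\hk\ph=e^{41}+e^{35}+e^{67},\qquad e_1\times e_2=e_4,
\end{equation*}
and both sides of~\eqref{rotationeq} equal
$e^{135}+e^{167}-e^{237}-e^{256}$.
\end{proof}

\begin{lemma} \label{decomplemma}
Every $3$-form is equal to $h\diamond\ph+X\hk\ps$ for a unique symmetric
$2$-tensor $h$ and a unique vector field $X$. If $D$ is any derivation and
$D\ph=h\diamond\ph+X\hk\ps$, then $Dg=2h$.
\end{lemma}

\begin{proof}
Since the orbit of $\ph$ is open, every $3$-form at a point is
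$A\diamond\ph$ for some $2$-tensor $A$. By Lemma~\ref{rotationlemma}, this
equals $h\diamond\ph+X\hk\ps$, where $h$ is the symmetric part of $A$. The
bundle map $(h,X)\mapsto h\diamond\ph+X\hk\ps$ is thus onto, and it is an
isomorphism because $28+7=35$.

Given $D$, choose a smooth adapted coframe and define $A$ by
$De^i=A\diamond e^i$ for all $i$. Both $\ph$ and $g$ have constant
coefficients in this coframe, so $D\ph=A\diamond\ph$ and
$Dg=A\diamond g$. By uniqueness, $h$ is the symmetric part of $A$,
and~\eqref{diamondeq} gives $Dg=2h$.
\end{proof}

\begin{rmk} \label{algebrarmk}
The content of these two lemmas is known; see
\cite[Sections 2.2 and 3.1]{K1}. Checking identities on a single pair of
vectors is a device used by Bryant \cite[Section 2]{Br}. The two
permutations are the classical index cycling and index doubling symmetries
of the octonions~\cite{Ba}.
\end{rmk}

\subsection{The torsion along a metric derivation} \label{torsionsec}

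\begin{defn} \label{taudefn}
A derivation $D$ is \emph{metric} if $Dg=0$. In that case, by
Lemma~\ref{decomplemma}, there is a unique vector field $\tau(D)$ with
\begin{equation*}
D\ph=\tau(D)\hk\ps.
\end{equation*}
The \emph{full torsion tensor} $T$ is given by
$T_p=T_{pq}\,dx^q=\tau(\nabla_p)$. That is,
$\nabla_p\ph_{abc}=T_p{}^q\ps_{qabc}$, which is the definition
in~\cite{K1}.
\end{defn}

The commutator of two metric derivations is metric. If $A$ is
skew-symmetric, then $A\dm$ is metric, and Lemma~\ref{rotationlemma} says
that
\begin{equation} \label{tauskeweq}
\tau(A\dm)=-\vv(A).
\end{equation}
A metric derivation $D$ commutes with raising and lowering indices. It
annihilates $\vol$, because $D\,\vol$ is a multiple of $\vol$ and
$|\vol|^2$ is constant. It therefore commutes with $\st$, which is
contraction with $\vol$.

\begin{prop} \label{commprop}
Any two metric derivations $D$ and $D'$ satisfy
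\begin{equation} \label{commeq}
\boxed{\;D\,\tau(D')-D'\,\tau(D)=\tau(D)\times\tau(D')+\tau([D,D'])\;}
\end{equation}
\end{prop}

\begin{proof}
Let $u=\tau(D)$ and $w=\tau(D')$. By~\eqref{stareq}, we have
$D\ps=\st D\ph=-u\wedge\ph$. Hence
\begin{align*}
DD'\ph=D(w\hk\ps)&=(Dw)\hk\ps-w\hk(u\wedge\ph)\\
&=(Dw)\hk\ps-g(u,w)\,\ph+u\wedge(w\hk\ph).
\end{align*}
Subtract the same equation with $D$ and $D'$ interchanged.
By~\eqref{rotationeq}, the result is
$[D,D']\ph=(Dw-D'u-u\times w)\hk\ps$.
\end{proof}

\section{General flows of \G-structures} \label{flowsec}

Let $\ph$ be any smooth one-parameter family of \G-structures. By
Lemma~\ref{decomplemma}, it satisfies
\begin{equation} \label{floweq}
\del_t\ph=h\diamond\ph+X\hk\ps
\end{equation}
for a unique symmetric $h$ and vector field $X$. In components,
\begin{equation*}
\del_t\ph_{ijk}=h_i^l\ph_{ljk}+h_j^l\ph_{ilk}+h_k^l\ph_{ijl}
+X^l\ps_{lijk}.
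\end{equation*}

\subsection{Evolution of the metric and the connection} \label{metricsec}

Lemma~\ref{decomplemma} also gives $\del_tg=2h=h\diamond g$. Therefore
\begin{equation*}
D_t=\del_t-h\dm
\end{equation*}
is a metric derivation, and~\eqref{floweq} says that $\tau(D_t)=X$.

\begin{lemma} \label{mixedlemma}
We have $[D_t,\nabla_p]=-K_p\dm$, where
$(K_p)_{ab}=\nabla_ah_{bp}-\nabla_bh_{ap}$.
\end{lemma}

\begin{proof}
Differentiating the formula for the Christoffel symbols at the centre of
normal coordinates gives the familiar tensor equation
\begin{equation*}
g_{bc}\,\del_t\Gamma^c_{pa}=\nabla_ph_{ab}+\nabla_ah_{bp}-\nabla_bh_{ap}.
\end{equation*}
The derivation $[\del_t,\nabla_p]$ is zero on functions, and it sends a
$1$-form $\alpha_a$ to $-(\del_t\Gamma^c_{pa})\alpha_c$. So it equals
$-(\nabla_ph+K_p)\dm$. Now add $[-h\dm,\nabla_p]=(\nabla_ph)\dm$, which
holds by~\eqref{diamondeq}.
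\end{proof}

\begin{rmk} \label{uhlenbeckrmk}
The operator $D_t$ is the time derivative in Uhlenbeck's trick, and $K_p$
is the mixed curvature of the corresponding connection over space-time;
see~\cite{Ha,AH}. The same tensor governs the variation of the spin
connection with the metric~\cite{BG,BGM}.
\end{rmk}

\subsection{Evolution of the torsion} \label{torsionevolutionsec}

\begin{thm} \label{evolutionthm}
Under the flow~\eqref{floweq}, the full torsion tensor satisfies
\begin{equation} \label{evolutioneq}
\boxed{\;\del_tT_{pq}=T_p{}^mh_{mq}+T_p{}^mX_{mq}
+(\nabla_ah_{bp})\,\ph^{ab}{}_q+\nabla_pX_q\;}
\end{equation}
where $X_{mq}=X^k\ph_{kmq}$.
\end{thm}

\begin{proof}
Apply Proposition~\ref{commprop} to $D_t$ and $\nabla_p$. By
Lemma~\ref{mixedlemma} and~\eqref{tauskeweq}, it reads
$D_tT_p-\nabla_pX=X\times T_p+\vv(K_p)$. That is,
\begin{equation} \label{evolutioneq2}
\del_tT_p=h\diamond T_p+X\times T_p+\vv(K_p)+\nabla_pX.
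\end{equation}
The $q$th component of this equation is~\eqref{evolutioneq}, term by term.
\end{proof}

\section{The Bianchi-type identity} \label{bianchisec}

Regard the torsion as a function $T[\ph]$ of the $3$-form, and let $T'$ be
its linearization at $\ph$. Thus $T'[h\diamond\ph+X\hk\ps]$ is the right
hand side of~\eqref{evolutioneq}. As in \cite[Section 4.1]{K1}, the
\emph{diffeomorphism invariance} of $T$ is understood in its infinitesimal
form
\begin{equation} \label{invarianceeq}
\Lie_YT=T'[\Lie_Y\ph]\qquad\text{for all vector fields }Y,
\end{equation}
which is the derivative of $f^*(T[\ph])=T[f^*\ph]$ along the flow of $Y$.

\begin{thm} \label{bianchithm}
Every \G-structure satisfies
\begin{equation} \label{bianchieq}
\boxed{\;\nabla_iT_{jl}-\nabla_jT_{il}
=T_{ia}T_{jb}\,\ph^{ab}{}_l+\tfrac12R_{ijab}\,\ph^{ab}{}_l\;}
\end{equation}
and this identity is equivalent to the diffeomorphism invariance of $T$.
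More precisely, if $B_{ijl}$ denotes the left hand side
of~\eqref{bianchieq} minus the right hand side, then for every $Y$,
\begin{equation} \label{defecteq}
\big(\Lie_YT-T'[\Lie_Y\ph]\big)_{pq}=Y^iB_{ipq}.
\end{equation}
\end{thm}

\begin{proof}
Apply Proposition~\ref{commprop} to $\nabla_i$ and $\nabla_j$.
By~\eqref{riccieq} and~\eqref{tauskeweq}, it reads
\begin{equation*}
\nabla_i(T_j)-\nabla_j(T_i)=T_i\times T_j+\vv(\mathsf R_{ij}).
\end{equation*}
Since $\Gamma^k_{ij}=\Gamma^k_{ji}$, the $l$th component of this equation
is~\eqref{bianchieq}.

For the equivalence, we derive~\eqref{defecteq} without using
either~\eqref{invarianceeq} or~\eqref{bianchieq}. Write
$\nabla_aY_b=h_{ab}+C_{ab}$, with $h$ symmetric and $C$ skew-symmetric,
and put $Z=\tau(C\dm)$. Since $\nabla$ is torsion-free, we have
$\Lie_Y=\nabla_Y+(h+C)\dm$. Hence
\begin{align*}
\Lie_Y\ph&=h\diamond\ph+X\hk\ps,\qquad\text{where }X=Y^iT_i+Z,\\
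(\Lie_YT)_{pq}&=Y^i\nabla_iT_{pq}+(\nabla_pY^i)T_{iq}
+\big((h+C)\diamond T_p\big)_q.
\end{align*}
Subtract the right hand side of~\eqref{evolutioneq2}, for this $h$ and
$X$, from the second line. The terms $h\diamond T_p$ and
$(\nabla_pY^i)T_{iq}$ cancel, leaving
\begin{equation} \label{defecttempeq}
\begin{split}
\big(\Lie_YT-T'[\Lie_Y\ph]\big)_{pq}
&=Y^i\big(\nabla_iT_{pq}-\nabla_pT_{iq}-(T_i\times T_p)_q\big)\\
&\quad+\big(C\diamond T_p-\nabla_pZ-Z\times T_p-\vv(K_p)\big)_q.
\end{split}
\end{equation}
Proposition~\ref{commprop} for $C\dm$ and $\nabla_p$, together
with~\eqref{diamondeq} and~\eqref{tauskeweq}, gives
\begin{equation*}
C\diamond T_p-\nabla_pZ-Z\times T_p=\tau([C\dm,\nabla_p])=\vv(\nabla_pC).
\end{equation*}
So the second line of~\eqref{defecttempeq} is $-\vv(K_p-\nabla_pC)_q$. The
$2$-form $C=\frac12dY$ is closed, which means that
$-\nabla_pC_{ab}=\nabla_aC_{bp}-\nabla_bC_{ap}$. Therefore
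\begin{equation*}
(K_p-\nabla_pC)_{ab}=\nabla_a\nabla_bY_p-\nabla_b\nabla_aY_p
=-R_{abpi}Y^i=Y^iR_{ipab}.
\end{equation*}
The second line of~\eqref{defecttempeq} is thus
$-\frac12Y^iR_{ipab}\,\ph^{ab}{}_q$, which proves~\eqref{defecteq}. As $Y$
is arbitrary, \eqref{invarianceeq} holds if and only if $B=0$.
\end{proof}

\end{document}
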